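# The optimal trade-off between circuit switching and communication in variational quantum algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variational quantum algorithm spends time on shots, circuit loads and communication rounds. Latency-aware optimizers such as weCANS tune the number of shots, but their analysis certifies only $O(\epsilon^{-2})$ rounds for reaching a gradient of size $\epsilon$. We instead let the latency decide how much of the landscape is learned in each round. For $d$ parameters and any order $p\ge2$, our optimizer uses $O((2d)^p)$ circuits per round and $O(\epsilon^{-1}\max\{d,\epsilon^{-1/p}\})$ rounds. It needs $\tilde O(d\epsilon^{-3})$ shots beyond one per circuit. Our main result is a matching lower bound for all black-box optimizers. In an explicit high-precision range, the optimal numbers $N_2$ of circuits and $N_3$ of rounds obey
$$\ln(\epsilon N_2)\,\ln(\epsilon N_3)=(1+o(1))\ln d\,\ln(1/\epsilon).$$
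This determines the worst-case wall-clock time when communication latency is large. All results are analytical.

## I. Introduction

Variational quantum algorithms (VQAs) minimize a cost function that is measured on a quantum device and optimized on a classical computer [1]. Since measurements are expensive, optimizers such as iCANS and gCANS adapt the number of shots during the run [2,3].

Shots are only one part of the run time. Loading a circuit and exchanging data with the device can each take far longer than a shot [4,5]. Ito [6] built these latencies into the shot allocation by maximizing the estimated gain per unit time. The resulting strategy, weCANS, performs well numerically when combined with Adam. It comes with no bound on the total time, and it leaves open how far latency can be reduced by other means.

In this paper we study that question for the task of descending to an $\epsilon$-stationary point. We give an optimizer that reduces the number of rounds from $\epsilon^{-2}$ to $\epsilon^{-1-1/p}$ by loading about $d^p$ circuits per round (Theorem 1). We then prove that, for large $p$, neither exponent can be improved without worsening the other (Theorem 2). Consequently the order should be chosen as
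$$p\approx\frac{\ln R}{\ln d},$$
where $R$ is the ratio of the communication latency to the circuit-switching latency (Corollary 3). The optimizer combines known ingredients. The lower bound is the main contribution, and we know of no earlier bound relating these two resources for VQAs.

Section II describes the model and earlier work. Section III presents the optimizer, Sec. IV proves its optimality, and Sec. V concludes.

## II. Backgrounds

### A. Cost function and parameter shifts

We consider $f(\theta)=\langle\psi(\theta)|H|\psi(\theta)\rangle$ with $\theta\in\mathbb R^d$, $d\ge2$ and $\|H\|\le1$. Each $\theta_i$ enters one gate $\exp(-i\theta_iA_i/2)$ with $A_i^2=I$, and the other gates are fixed. A shot returns an independent value in $[-1,1]$ with mean $f(\theta)$.

In each variable, $f$ has the form $a+b\cos\theta_i+c\sin\theta_i$. Iterating the parameter-shift rule gives [7]
$$\partial_{i_1}\cdots\partial_{i_j}f(\theta)=2^{-j}\sum_{\sigma\in\{\pm1\}^j}\sigma_1\cdots\sigma_j\,f\Big(\theta+\frac\pi2\sum_{l}\sigma_l\mathbf e_{i_l}\Big).\tag{1}$$
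Hence every partial derivative of every order is at most $1$ in absolute value.

### B. Latency model

The optimizer treats the device as a black box, in the spirit of Ref. [8]. In each *round* it submits a list of parameter vectors with shot numbers and then receives the outcomes. Each entry of the list is one *circuit*. With $N_1$ shots, $N_2$ circuits and $N_3$ rounds, the time is [4–6]
$$T=c_1N_1+c_2N_2+c_3N_3.$$
Classical computation is not charged, and budgets are enforced on every run.

Given $\theta^{(0)}$, the optimizer *succeeds* if its output satisfies
$$\|\nabla f(\hat\theta)\|_\infty\le\epsilon,\qquad f(\hat\theta)\le f(\theta^{(0)}).\tag{2}$$
The second condition excludes escaping to a high plateau. For the Euclidean norm, replace $\epsilon$ by $\epsilon/\sqrt d$ in the upper bound. The lower bound then holds unchanged.

### C. Shot adaptive and surrogate optimizers

With step size $1/L$, where $L$ is a Lipschitz constant of $\nabla f$, the gain estimate behind gCANS and weCANS is
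$$\frac1{2L}\Big(\|\nabla f\|_2^2-\sum_i\frac{\sigma_i^2}{s_i}\Big).$$
Here $s_i$ shots of variance $\sigma_i^2$ are used for component $i$. At gradient norm $\epsilon$, this certifies a gain of at most $\epsilon^2/2L$ per round, and only if $s_i\gtrsim\sigma_i^2\epsilon^{-2}$. The table compares the available guarantees, suppressing logarithms and powers of $d$.

| Method | Shots | Circuits | Rounds |
|---|---|---|---|
| Gain estimate of gCANS and weCANS [3,6] | $\epsilon^{-4}$ | $\epsilon^{-2}$ | $\epsilon^{-2}$ |
| SHOALS [5] | $\epsilon^{-6}$ | $\epsilon^{-2}$ | $\epsilon^{-2}$ |
| Theorem 1, fixed $p\ge2$ | $\epsilon^{-3}$ | $\epsilon^{-1-1/p}$ | $\epsilon^{-1-1/p}$ |

The recent variance-reduced method CRVG uses $O(\epsilon^{-3})$ function evaluations [9]. A trust-region method for latency-constrained VQAs appears in Ref. [10].

Local surrogates are used in quantum analytic descent [11] and were developed to higher order in Refs. [12,13]. Classically, derivatives up to order $p$ give $O(\epsilon^{-1-1/p})$ iterations [14], and recursive gradient estimation gives the sample rate $\epsilon^{-3}$ [15,16]. Our optimizer uses all three ideas.

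The classical iteration count is optimal for functions with limited smoothness, even with parallel queries [17,18]. Those lower bounds use local oracles and a dimension polynomial in $1/\epsilon$. They do not apply here, because $f$ is a trigonometric polynomial and $d$ may be much smaller. Indeed, $3^d$ circuits in one round determine $f$. Any obstruction must therefore involve circuits and rounds together.

## III. Latency-matched Taylor descent

### A. Measuring a surrogate of the gradient

Fix an integer $p\ge2$ and $\epsilon,\delta\in(0,1)$. Set
$$r=\tfrac13\min\{d^{-1},\epsilon^{1/p}\},\quad \Delta=\frac r{\lceil4r/\epsilon\rceil},\quad \bar N=\Big\lfloor\frac6{\epsilon r}\Big\rfloor+1,\quad \lambda=\ln\frac{4\bar Nd^p}\delta .$$

We estimate each derivative of order $j$ by Eq. (1), using
$$s_j=\big\lceil1152\,\lambda r^{2j-2}/(2^j\epsilon^2)\big\rceil$$
shots per circuit. Denote the estimates by $t_{i_1\cdots i_j}$. Given a gradient estimate $g$, the surrogate is
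$$\hat g_i(v)=g_i+\sum_{j=2}^p\frac1{(j-1)!}\sum_{i_2,\dots,i_j}t_{ii_2\cdots i_j}v_{i_2}\cdots v_{i_j}.\tag{3}$$

The gradient is the most expensive part, so we usually update it instead of measuring it again. A function $u(x)=a+b\cos x+c\sin x$ satisfies $u(x+v)-u(x)=2\sin(v/2)\,u'(x+v/2)$. Changing one coordinate at a time gives the exact identity
$$\partial_if(\theta+v)-\partial_if(\theta)=\sum_l2\sin\frac{v_l}2\;\partial_l\partial_if\Big(\theta+\sum_{l'<l}v_{l'}\mathbf e_{l'}+\frac{v_l}2\mathbf e_l\Big).\tag{4}$$
We estimate the $l$-th term by Eq. (1), with $\lceil288\lambda|v_l|/\epsilon^2\rceil$ shots on each of its four circuits.

### B. The algorithm and its cost

**Algorithm 1.** For $t=0,\dots,\bar N-1$:

1. In one round, estimate all derivatives of orders $2,\dots,p$ at $\theta^{(t)}$. If $\lceil1/r\rceil$ divides $t$, also estimate the gradient afresh and call it $g$. Otherwise, also estimate Eq. (4) for the last displacement and add the result to $g$.
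2. Set $v=0$ and repeat the following $r/\Delta$ times. Choose $i$ maximizing $|\hat g_i(v)|$. If $|\hat g_i(v)|\le3\epsilon/4$, output $\theta^{(t)}+v$ and stop. Otherwise subtract $\Delta\,\mathrm{sgn}\,\hat g_i(v)$ from $v_i$.
3. Set $\theta^{(t+1)}=\theta^{(t)}+v$.

**Theorem 1.** Algorithm 1 succeeds with probability at least $1-\delta$, using
$$N_3\le\bar N\le19\,\epsilon^{-1}\max\{d,\epsilon^{-1/p}\},\qquad N_2\le3(2d)^p\bar N,\qquad N_1=O(\lambda d\epsilon^{-3}+N_2).$$

*Proof.* Consider a weighted sum of shots whose squared weights total at most $w$. By the Azuma–Hoeffding inequality, its error exceeds $a$ with probability at most $2e^{-a^2/2w}$.

For a derivative of order $j$ we have $w=1/(2^js_j)$. Its error is therefore at most $\epsilon/(24r^{j-1})$, except with probability $2e^{-\lambda}$.

For $g_i$, the last fresh estimate contributes at most $\epsilon^2/(1152\lambda)$ to $w$. Each update contributes at most $\|v\|_1\epsilon^2/(1152\lambda)$, with $\|v\|_1\le r$, and there are fewer than $1/r$ updates. So the error of $g_i$ is at most $\epsilon/12$, except with probability $2e^{-\lambda}$. There are at most $2d^p\bar N$ estimates, so all these bounds hold with probability at least $1-\delta$.

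On this event, Taylor's theorem gives, for $\|v\|_1\le r$,
$$\|\hat g(v)-\nabla f(\theta^{(t)}+v)\|_\infty\le\frac\epsilon{12}+(e-1)\frac\epsilon{24}+\frac{r^p}{p!}\le\frac\epsilon4 .$$
Thus any output is $\epsilon$-stationary. Each inner step moves against a derivative of size at least $\epsilon/2$, so it lowers $f$ by at least $\Delta\epsilon/2-\Delta^2/2\ge3\Delta\epsilon/8$. A completed round lowers $f$ by at least $3\epsilon r/8$. Since $|f|\le1$, the algorithm stops within $\bar N$ rounds, and Eq. (2) holds.

A round loads at most $\sum_{j\le p}(2d)^j+4d^2\le3(2d)^p$ circuits. Rounding up adds at most one shot per circuit. Apart from rounding, the $O(1/\epsilon)$ fresh gradients cost $O(\lambda d/\epsilon^2)$ shots each. Each round uses $O(\lambda dr/\epsilon^2)$ shots for the update and
$$O\Big(\frac\lambda{\epsilon^2}\sum_{j\ge2}d^jr^{2j-2}\Big)=O\Big(\frac{\lambda dr}{\epsilon^2}\Big)$$
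shots for the higher derivatives, because $dr\le1/3$. Multiplying by $\bar N$ proves the bound on $N_1$. ∎

### C. Incorporating the latency and several measurement groups

Let $R=c_3/c_2$. We choose
$$p=\max\{2,\lfloor\ln R/\ln2d\rfloor\}.\tag{5}$$
When $R\ge4d^2$, loading the circuits of a round then takes at most three communication latencies.

Suppose $H$ consists of $G$ separately measured groups, with outcomes bounded by $a_1,\dots,a_G$ and $\sum_ja_j=1$. Replace $s$ shots by $\lceil sa_j\rceil$ shots of group $j$. This does not increase $w$ in the proof above, so Theorem 1 holds with the bound on $N_2$ multiplied by $G$.

## IV. Optimality of the trade-off

### A. Lower bound and wall-clock time

**Theorem 2.** For every $\eta\in(0,1)$ there is a constant $C$ with the following property. Let $N\ge1$, and suppose
$$d\ge\big(\ln(N/\epsilon)\big)^C,\qquad C\sqrt{\frac{\ln(1/\epsilon)}{\ln d}}\le p\le\frac{\ln(1/\epsilon)}{C\ln d}.\tag{6}$$
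Then every randomized optimizer with
$$N_1\le N,\qquad N_2\le\epsilon^{-1}d^{(1-\eta)p},\qquad N_3\le\epsilon^{-1-(1-\eta)/p}$$
succeeds with probability less than $1/2$ on some instance. The parametrized gates can be taken to be one layer of single-qubit $Z$ rotations.

For integer $p$ in the range (6) and $C$ large, Theorem 1 gives $N_2\le\epsilon^{-1}d^{(1+\eta)p}$ and $N_3\le19\epsilon^{-1-1/p}$. The two theorems thus prove the frontier stated in the abstract. The lower bound permits far more shots than Algorithm 1 uses.

**Corollary 3.** Let $\epsilon\to0$ with
$$\frac{\ln d}{\ln\ln(1/\epsilon)}\to\infty,\qquad\frac{\ln R}{\sqrt{\ln d\,\ln(1/\epsilon)}}\to\infty,\qquad\frac{\ln R}{\ln(1/\epsilon)}\to0 .$$
Assume $c_1\le\min\{c_2,\epsilon^2c_3/d\}$ and $c_3/c_1\le\epsilon^{-O(1)}$. Then the least worst-case time for success probability $0.9$ is
$$T^*=c_3\,\epsilon^{-1-(1+o(1))\ln d/\ln R},$$
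and Algorithm 1 with the order (5) attains it.

*Proof.* With the order (5), Theorem 1 gives $T=O(c_3\epsilon^{-1-1/p})$, and $p=(1+o(1))\ln R/\ln d$.

Conversely, fix $\eta$ and put $p'=(1+\eta)\ln R/((1-\eta)\ln d)$. Suppose $T\le c_3\epsilon^{-1-(1-\eta)/p'}$. Then $N_1\le\epsilon^{-O(1)}$, $N_3\le\epsilon^{-1-(1-\eta)/p'}$, and
$$N_2\le\epsilon^{-1}R^{1+o(1)}\le\epsilon^{-1}d^{(1-\eta)p'}.$$
This contradicts Theorem 2 for small $\epsilon$. Now let $\eta\to0$. ∎

The rest of this section proves Theorem 2. The hard instance has about $1/\epsilon$ stages. To pass a stage, the optimizer must follow a hidden tube with $J$ turns in $k$ dimensions. Skipping a turn costs about $d^k$ circuits, so an optimizer with fewer needs $J$ rounds per stage. The tube fits into a bounded cost function when $J^k$ is somewhat below $1/\epsilon$.

Hidden paths are a standard device [19,20]. Our information estimate follows the approach of adaptive sensing [21]. The high frequencies are produced as in Nesterov's Chebyshev–Rosenbrock functions [22].

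**Notation.** Put
$$\Lambda=\ln(N/\epsilon),\quad n=\lceil10\Lambda\rceil,\quad k=\lceil(1-\tfrac\eta2)p\rceil,\quad J=\lceil\epsilon^{-(1-\eta/2)/p}\rceil .$$
Write $u\ll v$ if $u\le v^{1/C'}$, where $C'$ can be made arbitrarily large by increasing $C$. Equation (6) gives $k\le\Lambda$ and
$$\Lambda\ll d\ll J\ll d^k\ll1/\epsilon,\qquad J^k\le\epsilon^{-1+\eta/2}.\tag{7}$$
Constants in $O(\cdot)$ are absolute.

Let $h$ be the smooth step that is $0$ for $u\le0$ and $1$ for $u\ge1$, with $h'(u)\propto e^{-1/(u(1-u))}$ in between. It satisfies $|h^{(j)}|\le O(j^2)^j$. The derivative bounds below follow from this by the Leibniz and Faà di Bruno formulas.

Let $\Phi_K$ be the Fejér kernel with multipliers $(1-|\omega|/K)_+$. For $K<K'$, the de la Vallée Poussin operator $V$ is convolution with
$$\frac{K'\Phi_{K'}-K\Phi_K}{K'-K}.$$
Its multipliers lie in $[0,1]$, equal $1$ for $|\omega|\le K$, and vanish for $|\omega|\ge K'$. Its norm on bounded functions is at most $(K'+K)/(K'-K)$.

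For several angles we apply $V$ in each. Telescoping and summing Fourier tails gives
$$\|Vg-g\|_\infty\le2\|V\|\sum_lK_l^{1-n}\|\partial_l^ng\|_\infty,\tag{8}$$
where $\|V\|$ is the product of the norm bounds over the angles on which $g$ depends. Since $V$ commutes with differentiation, Eq. (8) also applies to derivatives of $g$.

### B. From smooth functions to circuits

**Lemma 4.** Let $F=\sum_jF_j$ be a smooth function of $n_1$ angles, with $\sum_j\|F_j\|_\infty\le d$. Suppose each $F_j$ depends only on a prescribed set $I_j$ of at most $n_0$ angles. Let $K'=(2n_0+1)K$, assume $n_1K'\le d$, and fix a point $\xi^{(0)}$. There is an instance $f$ with outcomes $\pm1$ and the following properties.

(i) We have $f(\theta)=f_0(\theta)+\mathbb E_\theta\sum_jg_jF_j(\hat\xi)$, with random weights $|g_j|\le1/d$ and a random point $\hat\xi$. Neither $f_0$, nor the joint law $\mathbb P_\theta$ of $(g,\hat\xi)$, nor $\theta^{(0)}$ depends on the $F_j$.

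(ii) If $\hat\theta$ satisfies Eq. (2), then a fixed selection $\xi$ of its entries satisfies
$$\|\nabla VF(\xi)\|_\infty\le15d^5\epsilon,\qquad VF(\xi)\le VF(\xi^{(0)})+12d^4\epsilon .$$

*Proof.* Assign a block of $K'$ qubits to each angle, and rotate every qubit about $Z$ by its own parameter. Spare parameters act on idle qubits. Let $|D_j\rangle$ be the Dicke states of a block.

Independently for each block, prepare $K'^{-1/2}\sum_{j<K'}|D_j\rangle$ with probability $K'/(K'+K)$ and record the sign $+$. Otherwise prepare $K^{-1/2}\sum_{j<K}|D_j\rangle$ and record $-$. After the rotations, measure the POVM
$$|\hat\xi\rangle\langle\hat\xi|\,\frac{d\hat\xi}{2\pi},\qquad|\hat\xi\rangle=\sum_{j<K'}e^{ij\hat\xi}|D_j\rangle,$$
assigning the outcome $0$ to the orthogonal complement. If all parameters of a block equal $\xi$, its outcome has the corresponding Fejér density centered at $\xi$.

Multiply $F_j(\hat\xi)$ by the signs of the blocks in $I_j$ and by $(1+1/n_0)^{|I_j|}/(3d)$, and sum over $j$. The result lies in $[-1,1]$. Its mean $G(\theta)$ is symmetric within each block, and it equals $VF(\xi)/(3d)$ when the parameters are constant on blocks.

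Define
$$f=\frac1{2d^2}\sum_{i<j\text{ in one block}}\big(1-\cos(\theta_i-\theta_j)\big)+d^{-3}G.$$
The cosine is the mean of $X_iX_j$ when the pair is prepared in $(|01\rangle+|10\rangle)/\sqrt2$. So $f$ is realized by a random choice among these experiments, followed by randomized rounding to $\pm1$. Ancillas purify the choices and implement the POVM. Let $\theta^{(0)}$ be constant on blocks with values $\xi^{(0)}$. This proves (i).

For (ii), the condition $f(\hat\theta)\le f(\theta^{(0)})$ gives $1-\cos(\hat\theta_i-\hat\theta_j)\le4/d$ within blocks. Let $i,j$ index the largest and smallest angle in a block, and let $\Delta$ be their difference. Symmetry and Eq. (1) give $|\partial_iG-\partial_jG|\le2\Delta$. Hence
$$2\epsilon\ge\partial_if-\partial_jf\ge d^{-2}\sin\Delta-2d^{-3}\Delta\ge\Delta/(2d^2).$$

Let $\xi$ consist of the first entry of each block. Replacing each block by this entry moves $\hat\theta$ by at most $4d^3\epsilon$ in the $1$-norm. The cosine terms cancel in the sum of $\partial_if$ over a block. So the corresponding sum of $\partial_iG$ has size at most $d^4\epsilon$ at $\hat\theta$, and at most $5d^4\epsilon$ after the replacement. Also $G(\hat\theta)\le G(\theta^{(0)})$, and the replacement changes $G$ by at most $4d^3\epsilon$. Multiplying by $3d$ proves (ii). ∎

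### C. A hidden tube

For a large absolute constant $C_1$, set
$$B=2\lfloor d/(2\Lambda^{C_1})\rfloor,\qquad\rho=\Lambda^{C_1}/B.$$
Let $B_0=B^{k_0}$ be the least power of $B$ that is at least $J^2$. Then $B_0\le J^3$ and $k_0=O(\ln J/\ln d)$. By Eq. (7), $k_0/k$ is arbitrarily small.

Write $z=(z_0,\dots,z_k)=(\tau,y)\in\mathbb R\times\mathbb R^k$. Put $\bar y_0=0$, and draw $\bar y_1,\dots,\bar y_J$ independently and uniformly from $[0,1]^k$. With $\tau_j=1+j/J$, define the path
$$\bar y(\tau)=\bar y_{j-1}+h\big(J(\tau-\tau_{j-1})\big)(\bar y_j-\bar y_{j-1}),\qquad\tau_{j-1}\le\tau\le\tau_j.$$
It equals $0$ for $\tau\le1$ and $\bar y_J$ for $\tau\ge2$. The tube and the background are
$$\beta(z)=1-h\big(2|y-\bar y(\tau)|^2/\rho^2-1\big),\qquad q(z)=\tau^2+\frac{|y|^2}{Jd}.$$

The depth profile $\zeta(\tau)$ vanishes for $\tau\le-2$ and satisfies $\zeta'=12h(\tau+2)(1-h(\tau-3))$ for $\tau\le4$. For $\tau\ge4$ it equals $\zeta(4)(1-h(\tau-4))$. Let $Z=\zeta\cdot(1+u\,h(\tau-2))$ with $|u|\le u_0$. For a small absolute constant $u_0$, we have:

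- $0\le Z'\le13$ for $\tau\le4$, and $Z'\le0$ for $\tau\ge4$;
- $Z'\ge11$ on $[-1,3]$;
- $Z\ge1$ on $[-1,4]$.

**Lemma 5.** Let $\kappa\in[3/4,1]$. Suppose $m_lz_l\ge0$, and $m_l=0$ whenever $|z_l|\le10$. If
$$|\partial_l(q-\kappa\beta Z)(z)+m_l|\le\frac1{Jd^3}\quad\text{for all }l,$$
then $\tau\in[3,4]$ and $\beta(z)\ge0.99$.

*Proof.* Suppose $z$ is outside the support of $\beta Z$. The hypothesis then gives $|\tau|<1$ and $|y|\le\sqrt k/d^2<\rho/2$. Such a point is inside the support, a contradiction. So $z$ is in the support, and $m=0$.

The function $\beta$ is constant in the direction $(1,\bar y'(\tau))$, and $\|\bar y'\|_1=O(kJ)$. Differentiating in this direction gives
$$|2\tau-\kappa\beta Z'(\tau)|=O(k/d)\le0.1.\tag{9}$$
The signs of $Z'$ force $-1\le\tau\le4$. There $Z\ge1$, so the $y$-derivatives give $|\nabla_y\beta|=O(\sqrt k/(Jd))$. But $|\nabla_y\beta|$ exceeds a positive constant whenever $0.01\le\beta\le0.99$.

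If $\beta<0.01$, Eq. (9) gives $|\tau|<1$, where $\bar y=0$. Both $\nabla_yq$ and $-\nabla_y\beta$ are then nonnegative multiples of $y$. Again $|y|<\rho/2$, so $\beta=1$, a contradiction.

Hence $\beta>0.99$. If $\tau\le3$, then $2\tau-\kappa\beta Z'<-2$, contradicting Eq. (9). ∎

The end of the tube carries a uniformly random message $\alpha\in\{\pm1\}^n$. Define $S=(S_0,\dots,S_n)$ by
$$S_0=\beta\zeta,\qquad S_i=\frac{u_0}n\,\alpha_i\,h(\tau-2)\,\beta\zeta.$$
For $b\in[-1,1]^n$, the sum $S_0+\sum_ib_iS_i$ has the form $\beta Z$.

Regard $S$ as a periodic function of the angles $\vartheta_l=2\arctan z_l$. Its $n$-th derivatives are at most $(\Lambda^{O(1)}/\rho)^n$ in $\vartheta_l$ for $l\ge1$, and at most $(Jd^{O(1)})^n$ in $\vartheta_0$. One further derivative costs a factor $J^{O(1)}$. Apply $V$ with $K'=2K=B$ for $l\ge1$, and with $K'=2K=B_0$ for $l=0$. For large $C_1$, Eq. (8) shows that $VS-S$ and its first derivatives are at most $3^{k+1}J^{O(1)}e^{-n}\le\epsilon$.

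We now add a mask. Let $\mathcal T$ be the space of real trigonometric polynomials of degree below $B_0$ in $\vartheta_0$ and below $B$ in the other angles. Give it the normalized $L^2$ inner product. With independent standard Gaussian vectors $\Xi_i\in\mathcal T$, set
$$\hat S_i=VS_i+\nu\,\Xi_i,\qquad\nu=J^{-4}B_0^{-1}(\dim\mathcal T)^{-1/2}.$$

At each point, the mask and its first angular derivatives have standard deviation at most $J^{-4}$. By Bernstein's inequality, each supremum is at most twice the maximum over a grid of $O(kB_0)^{k+1}=\epsilon^{-O(1)}$ points. A union bound therefore gives
$$|\hat S_i-S_i|\le J^{-3},\qquad|\partial_{z_l}(\hat S_i-S_i)|\le J^{-3}\quad\text{for all }i,l,z,\tag{10}$$
except with probability $\epsilon^{-O(1)}e^{-J^2/128}$.

**Lemma 6.** Let $Q=\lfloor d^{(1-\eta/4)k}\rfloor$. Suppose an observer learns the exact values of at most $Q$ linear functionals of $\hat S$, chosen adaptively in at most $J$ batches. Then the joint law of $\alpha$ and the transcript is within total variation $1/200$ of a law under which they are independent.

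*Proof.* By Gram–Schmidt, we may represent the functionals by orthonormal vectors $\chi\in\mathcal T^{n+1}$. Given the path and $\alpha$, each answer is $\langle V\chi,S\rangle$ plus a fresh Gaussian of variance $\nu^2$.

Consider a reference experiment that answers batch $j$ with $S\mathbf 1_{\tau\le\tau_j}$ in place of $S$. Its transcript is independent of $\alpha$. By the chain rule, its relative entropy with respect to the true experiment is
$$\frac1{2\nu^2}\,\mathbb E_{\rm ref}\sum_\chi\langle V\chi,S\mathbf 1_{\tau>\tau_j}\rangle^2,$$
where $j$ is the batch containing $\chi$.

In the reference experiment, $\chi$ is independent of $\bar y_j,\dots,\bar y_J$. For $\tau>\tau_j$, the point $\bar y(\tau)$ is a convex combination of at most two of these waypoints. Its conditional density is thus at most $2^k$.

We have $|S|=O(\beta)$, $\int\beta\,dy\le(2\rho)^k$ and $\|V\chi\|\le1$. The uniform measure on the angles has density at most $1$ in $z$. Cauchy–Schwarz in $\tau$ and Young's convolution inequality in $y$ bound the conditional expectation of each summand by $O(2^k(2\rho)^{2k})$.

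Since $\nu^{-2}\le J^{O(1)}(2B)^k$, the relative entropy is at most
$$QJ^{O(1)}(16B\rho^2)^k\le QJ^{O(1)}\big(\Lambda^{O(1)}/d\big)^k\le10^{-5},$$
by Eq. (7). Pinsker's inequality finishes the proof. ∎

### D. Storing the tube in small angles

The tube varies too rapidly for Lemma 4. We therefore give its Fourier modes their own variables and scale them down.

Let $\Omega_0=\{bB^j:1\le b<B,\ 0\le j<k_0\}$, and let $\Omega_l=\{1,\dots,B-1\}$ for $l\ge1$. Every $\omega>1$ in $\Omega_l$ is a sum $\omega'+\omega''$ of two elements of $\Omega_l$, both at most $2\omega/3$. Fix one such splitting.

Introduce complex variables $w_{l,\omega}$. Suppressing $l$, put
$$D_1=1+z_l^2,\qquad\varphi_1=\frac{(1+iz_l)^2}{D_1},$$
$$D_\omega=1+|w_{\omega'}|^2+|w_{\omega''}|^2,\qquad\varphi_\omega=\frac{3w_{\omega'}w_{\omega''}}{D_\omega}\quad(\omega>1).$$
The maps $\varphi_\omega$ are bounded by $3/2$ and are $O(1)$-Lipschitz. The equations $w_\omega=\varphi_\omega$ have the unique solution $w_\omega=e^{i\omega\vartheta_l}$.

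Let $x$ be the real vector with entries $\ell_lz_l$, $\ell_l\,\mathrm{Re}\,w_{l,\omega}$ and $\ell_l\,\mathrm{Im}\,w_{l,\omega}$, where
$$\ell_0=J^{-6},\qquad\ell_l=1/(Jd^5)\quad(l\ge1).$$
Write $X(z)$ for the value of $x$ at the solution, and define the penalty
$$P(x)=\sum_{l,\omega}\big|\ell_l^3D_\omega(w_\omega-\varphi_\omega)\big|^2 .$$
Each expression inside the modulus is a cubic polynomial in $x$ with bounded coefficients, and it vanishes at every $X(z)$.

**Lemma 7.** Let $W$ be a sum of one-variable functions, each vanishing on $[-1/2,1/2]$ and nondecreasing in the absolute value of its argument. Suppose the derivatives of $W+P$ in the $w$-entries of $x$ are at most $\delta\le J^{-C_2}$ in absolute value, for a large absolute constant $C_2$. Then all $|w_{l,\omega}|\le2$, and $\|x-X(z)\|_1\le\delta J^{O(1)}$.

*Proof.* Fix $l$ and put $u_\omega=D_\omega^2|w_\omega-\varphi_\omega|$. Differentiate $\ell_l^{-6}(W+P)$ with respect to $w_\omega$, in the unit direction of $w_\omega-\varphi_\omega$.

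The term indexed by $\omega$ contributes $2u_\omega$. The contribution of $W$ is nonnegative, because $|\ell_l\varphi_\omega|<1/2$. Each $\omega^+$ having $\omega$ as a summand contributes $O(u_{\omega^+}+u_{\omega^+}^2)$. Hence
$$u_\omega\le\delta J^{O(1)}+O\Big(\sum_{\omega^+}(u_{\omega^+}+u_{\omega^+}^2)\Big).$$

Group the frequencies into $O(\ln J)$ ranges of ratio $3/2$, and sum over each range, starting with the highest. Each $\omega^+$ has only two summands, both in lower ranges. The accumulated bound therefore grows by a constant factor per range, and induction gives $\sum_\omega u_\omega\le\delta J^{O(1)}\le1/2$.

In particular $|w_\omega|\le2$. Propagating the residuals upward through the $O(\ln J)$ Lipschitz steps gives the distance bound. ∎

Every Fourier mode in $\mathcal T$ is a product of at most $k_0$ variables $w_{0,\omega}$ and at most one $w_{l,\omega}$ for each $l\ge1$, up to conjugation. Substituting these products and taking real parts gives polynomials $Y_i(x)$, linear in $\hat S_i$, with
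$$Y_i(X(z))=\hat S_i(z).$$

Put $\gamma=d^7\epsilon$ and $Y(b,x)=Y_0(x)+\sum_ib_iY_i(x)$. There are $d^{O(k)}$ possible monomials. Under Eq. (10), each coefficient is at most $d^{O(k)}\ell_1^{-k}\ell_0^{-k_0}$. For $b$ and $x$ with entries in $[-1,1]$, Eq. (7) then bounds $\gamma Y$, each $\gamma Y_i$, and their $x$-derivatives up to order two by
$$\gamma\,d^{O(k)}J^{k+6k_0}\le\epsilon^{\eta/4}.\tag{11}$$
Where all $|w_{l,\omega}|\le2$, the bound improves to
$$\gamma\,d^{O(k)}J^{O(1)}\le\epsilon^{3/4}.\tag{12}$$

### E. Chaining the stages

Let $\Gamma=C_3\gamma$ for a large absolute constant $C_3$, and let $M=\lfloor1/(10\Gamma)\rfloor$. Fix $\alpha_0=(1,\dots,1)$ and draw independent uniform addresses $\alpha_1,\dots,\alpha_M\in\{\pm1\}^n$.

For each $t<M$, draw an independent masked tube with message $\alpha_{t+1}$. Call its polynomials $Y_{t,i}$ and $Y_t$, and set $Y_M=0$. The data are *good* if the addresses are distinct and Eq. (10) holds for every tube. This has probability at least $0.99$.

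Our function has an angle $\pi s$, together with angles whose sines are the entries of $x$ and of two registers $a^{(0)},a^{(1)}\in[-1,1]^n$. Let $W$ be the sum of $2h(3|\xi_i|-2)$ over all these angles $\xi_i\in[-\pi,\pi]$ except $\pi s$. Define
$$\kappa_t=\prod_ih\big(2\alpha_{t,i}\,a_i^{(t\bmod2)}\big),\qquad\kappa_{-1}=\kappa_{M+1}=0,$$
$$v(u)=h(8|u|-1),\qquad e(u)=h(8u)\big(1-h(8u-2)\big).$$
Thus $\kappa_t$ vanishes outside the set $O_t$ on which register $t\bmod2$ lies in the open orthant of $\alpha_t$.

If $s$ has a representative modulo $2$ in $[t-\frac12,t+\frac12)$, use that representative and set
$$U_t=\kappa_t\Big\{(1+\Gamma s)\big[1-v(s-t)(1-\kappa_{t\pm1})\big]+\gamma\,e(s-t)\,Y_t(b,x)\Big\}.$$
Here $\pm$ is the sign of $s-t$, and $b=a^{(t+1\bmod2)}$. For other $s$, set $U_t=0$. Finally, let
$$F=W+P+\gamma q-\sum_{t=0}^MU_t .$$

This function is smooth. On either side of $s=t+\frac12$, the active piece equals $(1+\Gamma s)\kappa_t\kappa_{t+1}$. For good data, at most one $U_t$ is nonzero at any point. The initial point is $s=0$, $a^{(0)}=\alpha_0/2$, $a^{(1)}=0$, $x=X(0)$, where $F=-1$.

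**Lemma 8.** Assume the data are good. If $F\le-0.99$ at a point and all angular derivatives there are at most $16d^5\epsilon$ in absolute value, then the point lies in $O_M$.

*Proof.* We have $\sum_tU_t\le1.12$, while $W,P,q\ge0$. So every angle appearing in $W$ has absolute value below $1$. We may use $(s,a,x)$ as coordinates, and all derivatives of $F$ in them are at most $\gamma/d$. Moreover, for some $t$,
$$\kappa_t\ge\kappa_t\big[1-v(s-t)(1-\kappa_{t\pm1})\big]\ge3/4 .$$
We assume $t<M$ and derive a contradiction.

By Eq. (11), Lemma 7 applies with $\delta=2\epsilon^{\eta/4}$, so all $|w_{l,\omega}|\le2$. By Eq. (12), it applies again with $\delta=2\epsilon^{3/4}$. Thus
$$\|x-X(z)\|_1\le\epsilon^{3/4}J^{O(1)}.\tag{13}$$
Equations (10), (12) and (13) give $Y_{t,i}(x)=S_i(z)+O(J^{-3})$, and hence $Y_t=O(1)$.

*Case 1: $s-t\notin[1/8,1/4]$.* Here $v'(s-t)\le0$. So $\partial_sU_t\ge3\Gamma/4-O(\gamma)>\gamma$ for large $C_3$, a contradiction.

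*Case 2: $s-t\in[1/8,1/4]$.* Here $e=1$. Differentiate $F$ along the vector $\partial X/\partial z_l$. Its $1$-norm is at most $2/(Jd^3)$, so this derivative is at most $2\gamma/(Jd^4)$.

The cubics in $P$ and their derivatives along this vector all vanish at $X(z)$. By Eq. (13), $P$ therefore contributes at most $\epsilon^{3/2}J^{O(1)}$. Replacing $\nabla Y_t(x)$ by $\nabla Y_t(X(z))$ causes an error of the same size. The function $W$ contributes only through the entry $\ell_lz_l$, with the sign of $z_l$, and only if $|z_l|>10$.

After division by $\gamma$ and use of Eq. (10), the hypothesis of Lemma 5 holds with $\kappa=\kappa_t$. Thus $\tau\in[3,4]$ and $\beta\ge0.99$, which gives
$$\alpha_{t+1,i}\,Y_{t,i}(x)\ge u_0/(2n)\quad\text{for every }i\ge1.$$

Suppose $\alpha_{t+1,i}b_i<1/2$ for some $i$. The contributions of $W$ and $\kappa_{t+1}$ to $\alpha_{t+1,i}\partial_{b_i}F$ are nonpositive. Hence
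$$\alpha_{t+1,i}\,\partial_{b_i}F\le-3\gamma u_0/(8n)<-\gamma/d,$$
which is impossible. So $\kappa_{t+1}=1$. But then $\partial_sU_t=\kappa_t\Gamma>\gamma$, again a contradiction. ∎

To apply Lemma 4, split $F$ into:

- the individual terms of $W$, $P$ and $\gamma q$;
- the part of $\sum_tU_t$ not containing any $Y_t$;
- one term for each monomial in $x$ of the remaining part.

Each term depends on $n_0=O(\Lambda)$ of the $n_1=O(\Lambda B)$ angles. By the coefficient bound behind Eq. (11), their sup norms total $O(n_1)\le d$.

Derivatives of order at most $n+1$ increase these bounds by a factor $\Lambda^{O(n)}$. So Eq. (8), with $K=\Lambda^{O(1)}$, approximates $F$ and its gradient within $\epsilon$. This $K$ does not depend on $C_1$, so $n_1K'\le d$ for large $C_1$.

We obtain an instance $f$ for all good data. By Lemmas 4 and 8, **any successful output determines a point of $O_M$.**

### F. Counting rounds

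By Eq. (7), the budgets in Theorem 2 satisfy
$$N_2\le MQ/8,\qquad N_3\le MJ/8 .\tag{14}$$

Let $f^{(j)}$ be given by the formula in Lemma 4(i), after setting $\kappa_t=0$ for all $t>j$. It depends only on $\alpha_0,\dots,\alpha_j$ and on tubes $0,\dots,j$. The address $\alpha_{j+1}$ enters only as the message of tube $j$. For good data,
$$|f(\theta)-f^{(j)}(\theta)|\le2\,\mathbb P_\theta\Big(\hat\xi\in\bigcup_{t>j}O_t\Big).\tag{15}$$

We define an *ideal run*, which keeps a level $j$, initially $0$. Before each round, if $j<M$ and some submitted circuit passes the test
$$\mathbb P_\theta(\hat\xi\in O_{j+1})>2^{-n/2},$$
the level increases by one. The round is then answered with $\pm1$ outcomes whose means are given by $f^{(j)}$ at the current level, clipped to $[-1,1]$. Clipping never occurs for good data.

*The two runs agree.* Given that the level before a round is $j$, the submitted list is independent of $\alpha_{j+2},\dots,\alpha_M$. Any fixed point lies in the orthant of a uniform address with probability at most $2^{-n}$. Couple the real and ideal runs shot by shot. By Eq. (15), the probability that the data are good and the runs differ is at most
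$$N(2^{-n/2}+M2^{-n})\le0.01 .$$
Similarly, the probability that the ideal run ends below level $M-1$ with an output in $O_M$ is at most $2^{-n}$.

*Few levels are passed quickly.* Call a level *short* if it is left after answering at most $J$ rounds and at most $Q$ circuits.

Condition on entering level $j<M$, on the history so far, on $\alpha_0,\dots,\alpha_j$, and on the earlier tubes. Tube $j$ and its message retain their original law. By Lemma 4(i), each circuit at this level has a mean determined by one linear functional of this tube's $\hat S$.

Continue answering at level $j$ for as long as the limits $J$ and $Q$ allow, ignoring the tests. Lemma 6 applies to this process. If its transcript were independent of $\alpha_{j+1}$, Markov's inequality would show that each submitted circuit passes the test with probability at most $2^{-n/2}$. Hence level $j$ is short with probability at most
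$$1/200+N2^{-n/2}\le1/100 .$$

By Eq. (14), at most $M/8$ levels answer more than $J$ rounds, and at most $M/8$ answer more than $Q$ circuits. Reaching level $M-1$ therefore requires at least $M/2$ short levels. The expected number of short levels is at most $M/100$, so this has probability at most $1/50$.

Altogether, the probability that the data are good and the real run succeeds is below $0.04$. Since the data are good with probability at least $0.99$, some good instance has success probability below $1/2$. This proves Theorem 2. ∎

## V. Conclusion

We have determined, to leading order in the exponents, how circuit loads can be exchanged for communication rounds in black-box VQA optimization at high precision. Taylor descent improves the $\epsilon^{-2}$ round guarantee of earlier latency-aware methods to $\epsilon^{-1-1/p}$. In the range (6), no optimizer has a better trade-off, even with far more shots. The latency ratio should therefore set the order of the measured model as well as the number of shots.

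These results are worst-case and asymptotic. The lower bound is sharp only in the range (6), so it does not settle small orders such as $p=2$. Its observables need not be local or efficiently implementable, and it does not cover optimizers that inspect or modify the circuit beyond its parameters. We ran no simulations and make no claim about performance against we-AdamCANS on small benchmarks. Such a comparison, and the corresponding trade-off for local Hamiltonians, remain open.

## References

[1] M. Cerezo et al., Nat. Rev. Phys. **3**, 625 (2021).

[2] J. M. Kübler, A. Arrasmith, L. Cincio, and P. J. Coles, arXiv:1909.09083.

[3] A. Gu, A. Lowe, P. A. Dub, P. J. Coles, and A. Arrasmith, arXiv:2108.10434.

[4] K. J. Sung et al., Quantum Sci. Technol. **5**, 044008 (2020).

[5] M. Menickelly, Y. Ha, and M. Otten, arXiv:2201.13438.

[6] K. Ito, arXiv:2302.04422.

[7] A. Mari, T. R. Bromley, and N. Killoran, arXiv:2008.06517.

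[8] A. Harrow and J. Napp, arXiv:1901.05374.

[9] L. M. Nguyen, S. Mukherjee, and D. T. Phan, arXiv:2609.38800.

[10] Y. Ha, S. Shashaani, and M. Menickelly, arXiv:2401.08912.

[11] B. Koczor and S. C. Benjamin, arXiv:2008.13774.

[12] L. Simon, H. Eble, H.-H. Kowalski, and M. Radons, arXiv:2310.04396; L. Simon, H. Eble, and M. Radons, arXiv:2409.10257.

[13] S. Lerch et al., arXiv:2411.19896.

[14] E. G. Birgin, J. L. Gardenghi, J. M. Martínez, S. A. Santos, and Ph. L. Toint, Math. Program. **163**, 359 (2017).

[15] C. Fang, C. J. Li, Z. Lin, and T. Zhang, Adv. Neural Inf. Process. Syst. **31** (2018).

[16] Y. Arjevani, Y. Carmon, J. C. Duchi, D. J. Foster, A. Sekhari, and K. Sridharan, arXiv:2006.13476.

[17] Y. Carmon, J. C. Duchi, O. Hinder, and A. Sidford, arXiv:1710.11606.

[18] H. Zhou, A. Han, A. Takeda, and M. Sugiyama, arXiv:2505.09045.

[19] D. Aldous, Ann. Probab. **11**, 403 (1983).

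[20] S. Bubeck and D. Mikulincer, arXiv:2001.02968.

[21] E. Arias-Castro, E. J. Candès, and M. A. Davenport, IEEE Trans. Inf. Theory **59**, 472 (2013).

[22] M. Gürbüzbalaban and M. L. Overton, Nonlinear Anal. **75**, 1282 (2012).
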